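\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bdry}{\partial}

\begin{document}

\title[Infection and the classical Blanchfield form]{Linear independence of
iterated infections using only the classical Blanchfield form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davis's theorem that the $\rho^1$-invariant detects
linear independence of knots built by iterated infection. The higher-order
Blanchfield forms and localized $\rho$-invariants of the original proof are
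replaced by one computation of intersection numbers in a covering space. We
also point out that the square-free hypothesis of the theorem must be read in
the Hermitian sense.
\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are \textbf{concordant} when they cobound a locally
flat annulus in $S^3\times[0,1]$, and those concordant to the unknot are
\textbf{slice}. Connected sum makes the concordance classes into an Abelian
group $\C$. Cochran, Orr and Teichner \cite{COT} filtered $\C$ by the subgroups
$\F_h$ of \textbf{$(h)$-solvable} knots, where $h=0,0.5,1,\dots$.

The usual way to reach deep into this filtration is to iterate a satellite
operation. Given a knot $R$, an unknotted curve $\eta$ in its complement and a
knot $J$, the \textbf{infection} $R(\eta,J)$ is formed by tying the strands of
$R$ which pass through $\eta$ into $J$. Cochran, Harvey and Leidy
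\cite{CHL09,CHL11} and Cha \cite{Cha} obtained infinite rank subgroups of
$\F_n/\F_{n.5}$ in this way, detecting them by the Tristram-Levine signatures of
the innermost knots. Davis \cite{D14} showed that these signatures may vanish,
provided that a metabelian invariant $\rho^1$ does not. Our purpose is to give a
simpler proof of that result.

Write $M(K)$ for the zero surgery on $K$ and $\Delta_K$ for the Alexander
polynomial. The \textbf{Alexander module} $A_0(K)$ is the first rational
homology of the infinite cyclic cover of $M(K)$. It carries the nonsingular
Hermitian \textbf{Blanchfield form} $Bl$, with values in $\Q(t)/\Q[t^{\pm1}]$.
An element $x$ is \textbf{isotropic} if $Bl(x,x)=0$. A pair $(R,\eta)$, with
linking number zero, is \textbf{doubly anisotropic} if the class of $\eta$ in
$A_0(R)$ is not a sum of two isotropic elements.

Polynomials $p,q\in\Q[t^{\pm1}]$ are \textbf{strongly coprime} if $p(t^k)$ and
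$q(t^l)$ are coprime for all nonzero integers $k,l$. We call $p$
\textbf{square-free} if it has no factor $g(t)g(t^{-1})$ with $g$ a nonunit. For
an Alexander polynomial this says that the irreducible factors are distinct and
symmetric.

\begin{theorem}[{Davis \cite[Theorem 1.1]{D14}}]\label{main}
Fix $n\ge0$ and a finite or infinite family of knots $\{K_i\}$. Assume that
\begin{enumerate}
\item $\Delta_{K_i}$ and $\Delta_{K_j}$ are strongly coprime whenever $i\ne j$,
\item the Tristram-Levine signature function of each $K_i$ has integral zero,
\item each prime summand of each $K_i$ has square-free Alexander polynomial, and
\item $\rho^1(K_i)\ne0$ for each $i$.
\end{enumerate}
For each $i$ and $1\le j\le n$, choose a doubly anisotropic pair
$(R_{i,j},\eta_{i,j})$ with $R_{i,j}$ slice. Put $K_i^0=K_i$ and
$K_i^j=R_{i,j}(\eta_{i,j},K_i^{j-1})$. Then the knots $K_i^n$ are linearly
independent in $\C/\F_{n+1.5}$.
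\end{theorem}

The statement in \cite{D14} does not define ``square-free''. The meaning above
is the one its proof uses; see \cite[Corollary 5.2(2)]{D14}. If the word meant
only ``without repeated factors'', the theorem would be false
(Remark~\ref{false}).

Davis's proof works with Blanchfield forms over Ore localizations of solvable
group rings. It needs the isotropy theorem \cite[Theorem 6.3]{CHL09}, Leidy's
comparison of higher-order and classical forms \cite{Leidy}, a family of
localized $\rho$-invariants, two algebraic results on isotropy under extension
of scalars, and a four-part condition on $4$-manifolds which is carried through
an induction. We use none of these. Proposition~\ref{key} passes directly from a
solvable cover of a $4$-manifold to the classical Blanchfield form. Applied on
the two sides of a single lift of $M(R_{i,j})$, it shows that the infecting
curve survives. Applied to the boundary, it shows that we can kill the Alexander
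modules of all but one of the $K_i$ without losing anything from the summands of
the remaining one.

The plan of building a $4$-manifold and following meridians down its derived
series comes from \cite{CHL09,CHL11,Cha}, and our $4$-manifold is essentially
Davis's. Proposition~\ref{key} is an elementary relative of
\cite[Theorem 4.4]{COT} and \cite[Theorem 6.3]{CHL09}, and rests on the
classical idea of computing linking in a boundary by intersections in the
interior. Lemma~\ref{rank} is a variant of the rank counts in those two papers.
The specialization to one variable in Lemma~\ref{inject} is adapted from
\cite[Lemma 6.2]{D14}. Later work on iterated infection, such as \cite{DPR,CK},
concerns other families of knots, and we know of no other proof of
Theorem~\ref{main}.

\subsection{Outline of the paper}

Section~\ref{background} lists the results we quote and proves a rank formula.
Section~\ref{anisotropic} explains the role of hypothesis (3).
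Section~\ref{isotropy} contains the intersection computation, and
Section~\ref{proof} deduces Theorem~\ref{main} from it.

\section{Background: $\rho$-invariants and solvability}\label{background}

Manifolds are topological and oriented. Homology has rational coefficients
unless others are shown. We write $G^{(k)}$ for the \textbf{rational derived
series} of a group $G$, so that $G^{(0)}=G$ and $G^{(k+1)}$ is the kernel of
$G^{(k)}\to H_1(G^{(k)};\Q)$. A group is \textbf{PTFA} if it has a finite normal
series with torsion-free Abelian quotients. An example is $G/G^{(k)}$. For such
a group $\Gamma$, the ring $\Q[\Gamma]$ embeds in its skew field of fractions
$\K$ \cite[Proposition 2.5]{COT}.

A closed $3$-manifold $M$ and a homomorphism $\phi:\pi_1(M)\to\Gamma$ have a
von Neumann $\rho$-invariant $\rho(M,\phi)\in\mathbb{R}$. It depends on $\phi$
only through its kernel, changes sign with the orientation, and is summed over
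components when $M$ is disconnected. For a compact $4$-manifold $W$ and
$\psi:\pi_1(W)\to\Gamma$ we have
\[
\rho(\bdry W,\psi)=\sigma^{(2)}(W,\psi)-\sigma(W).
\]
If $\Gamma$ is PTFA and the intersection form on $H_2(W;\K)$ is zero, then the
$L^2$-signature $\sigma^{(2)}(W,\psi)$ is zero. See \cite[Section 5]{COT} and
\cite[Section 2]{CHL09} for these facts.

\begin{lemma}\label{rank}
Let $W$ be a compact connected $4$-manifold such that $W$ and each component of
$\bdry W$ have first Betti number one. For any homomorphism $\psi$ from
$\pi_1(W)$ to a PTFA group, the intersection form on $H_2(W;\K)$ has rank
$\chi(W)$. In particular, if $\chi(W)=0$ then $\rho(\bdry W,\psi)=0$.
\end{lemma}

\begin{proof}
Use coefficients in $\K$, and write $b_i$ for the dimension of $H_i$. A compact
connected manifold with first Betti number one has $b_0=b_1$. Indeed, both are
$1$ if the coefficient system is trivial, and both are $0$ otherwise, by
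\cite[Propositions 2.9 and 2.11]{COT}. The rank of the form is the dimension of
the image of $H_2(W)\to H_2(W,\bdry W)$. Compute this dimension as an
alternating sum along the rest of the exact sequence of the pair. The terms
$b_1$ and $b_0$ cancel, both for $W$ and for $\bdry W$. By duality, what remains
is
\[
b_2(W,\bdry W)-b_1(W,\bdry W)+b_0(W,\bdry W)=b_2(W)-b_3(W)+b_4(W)=\chi(W).
\]
For the last claim, apply this to $\psi$ and to the trivial homomorphism.
\end{proof}

\subsection{The invariants $\rho^0$ and $\rho^1$, and solutions}

Let $G=\pi_1(M(K))$. For $k=0,1$, let $\rho^k(K)$ be the $\rho$-invariant of
$M(K)$ and the map $G\to G/G^{(k+1)}$. Here $G^{(1)}$ is the group of the
infinite cyclic cover, and $G^{(2)}$ is the kernel of $G^{(1)}\to A_0(K)$. The
number $\rho^0(K)$ is the integral of the Tristram-Levine signature function
\cite[Proposition 5.1]{COT2}.

If $K\in\F_{n+1.5}$, then $M(K)$ bounds a compact connected $4$-manifold $V$,
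called an \textbf{$(n+1.5)$-solution}, with the following properties. The first
two come from \cite[Definition 1.2]{COT}, and the third is the basic obstruction
\cite[Theorem 4.2]{COT}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The map $H_1(M(K))\to H_1(V)$ is an isomorphism, and $H_2(V)$
has even dimension $2r$. By duality $H_3(V)=0$, so $\chi(V)=2r$.
\item\label{S2} For any homomorphism $\pi_1(V)\to\Gamma$, with $\Gamma$ of
derived length at most $n+1$, there are $2r$ classes in $H_2(V;\Q[\Gamma])$
whose intersection matrix is
$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. This matrix is
invertible over $\Q[\Gamma]$.
\item\label{S3} For any homomorphism $\psi:\pi_1(V)\to\Theta$, with $\Theta$
PTFA of derived length at most $n+2$, we have $\rho(M(K),\psi)=0$.
\end{enumerate}

\section{Anisotropic knots}\label{anisotropic}

Call a knot $J$ \textbf{anisotropic} if zero is the only isotropic element of
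$A_0(J)$. Hypothesis (3) will be used only to write each $K_i$ as a connected
sum of anisotropic knots, by means of the following standard fact.

\begin{proposition}\label{sqfree}
If $\Delta_J$ is square-free, then $J$ is anisotropic.
\end{proposition}

\begin{proof}
Let $P$ be the submodule generated by an isotropic element, and let $g(t)$ be
its order. Since $Bl$ is nonsingular, $A_0(J)/P^\perp$ has order $g(t^{-1})$.
Since $P\subseteq P^\perp$, the product $g(t)g(t^{-1})$ divides $\Delta_J$.
Hence $g$ is a unit and $P=0$.
\end{proof}

The twist knots in the applications of \cite[Section 3]{D14} have irreducible
Alexander polynomials, so they satisfy (3).

\begin{remark}\label{false}
It is not enough in (3) to exclude repeated factors. Let $R=9_{46}$, with its
usual genus one Seifert surface made of two unknotted, untwisted bands, and let
$\eta$ encircle one band. Every $R(\eta,J)$ is slice, because the other band is
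unchanged. It is prime, because it has genus one, and its Alexander polynomial
is $(2t-1)(t-2)$. As $\eta\neq0$ in $A_0(R)$, \cite[Lemma 2.3]{CHL09} gives
$\rho^1(R(\eta,J))=\rho^1(R)+\rho^0(J)$. Taking $J$ to be either the unknot or
the trefoil, we get a slice knot $K_1$ with $\rho^1(K_1)\ne0$. (Such pairs of
slice knots appear in \cite[Section 3]{D12}.) The family $\{K_1\}$ satisfies
(1), (2), (4) and the weak reading of (3), yet every $K_1^n$ is slice.
\end{remark}

\section{Isotropy in solvable covers}\label{isotropy}

In this section $W$ is a $4$-manifold as in Lemma~\ref{rank} which contains an
$(n+1.5)$-solution $V$ and has $\chi(W)=\chi(V)$. Put $\pi=\pi_1(W)$. Let $W_k$
be the cover of $W$ with fundamental group $\pi^{(k+1)}$, let
$\Gamma_k=\pi/\pi^{(k+1)}$ be its deck group, and let $V_k\subseteq W_k$ be the
preimage of $V$. A bar denotes the involution $g\mapsto g^{-1}$ of a group ring.

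We recall how the Blanchfield form of a knot $J$ is computed. Let $\xi$ be a
$1$-cycle representing $x\in A_0(J)$, and let $c$ be a $2$-chain in the infinite
cyclic cover with $\bdry c=\Delta_J\xi$. Then
\begin{equation}\label{Bl}
Bl(x,x)=\frac{f(t)}{\Delta_J(t)},\qquad
f(t)\equiv\sum_{m\in\Z}(c\cdot t^mx)\,t^m \pmod{\Delta_J}.
\end{equation}
Other conventions change this by a sign or a conjugation, which does not affect
isotropy.

\begin{proposition}\label{key}
Let $k\le n$ and let $A$ be an Abelian subgroup of $\Gamma_k$. Let
$X\subseteq W_k$ be an $A$-invariant submanifold of codimension zero which
either contains $V_k$ or is disjoint from it. Suppose that a component $N$ of
$\bdry X$ is the infinite cyclic cover of some $M(J)$, and that its stabilizer
in $A$ is the deck group $\langle t\rangle$ of this cover.

Let $x\in H_1(N)=A_0(J)$ and write $Bl(x,x)=f/\Delta_J$. If $s\in\Q[A]$ and
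$sx=0$ in $H_1(X)$, then $\Delta_J(t)$ divides $s\bar s f(t)$ in $\Q[A]$.
\end{proposition}

In particular, taking $A=\langle t\rangle$ and $s=1$, a class which dies in $X$
is isotropic.

\begin{proof}
Let $H\subseteq H_2(V_k)$ be spanned by the $\Gamma_k$-translates of the $2r$
classes in \ref{S2}. By Lemma~\ref{rank}, the intersection form on $H_2(W;\K)$
has rank $2r$. Those classes already span a nonsingular subspace of dimension
$2r$, so the form vanishes on its orthogonal complement. Since $\Q[\Gamma_k]$
embeds in $\K$, it follows that
\begin{equation}\label{null}
\text{if $Z\in H_2(W_k)$ is orthogonal to $H$, then $Z\cdot gZ=0$ for all
$g\in\Gamma_k$.}
\end{equation}

Write $\Delta=\Delta_J(t)$. Choose $\xi$ and $c$ in $N$ as above, and a
$2$-chain $D$ in $X$ with $\bdry D=s\xi$. Then
\[
Z=\Delta D-sc
\]
is a cycle, and its image in $H_2(X,\bdry X)$ is $\Delta D$. We may assume that
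$Z$ is orthogonal to $H$. This is automatic if $X$ misses $V_k$, so suppose that
$X$ contains $V_k$. Being compact, $D$ meets only finitely many translates of
the $2r$ classes. Their intersection matrix is invertible over $\Q[\Gamma_k]$,
so some element of $H$ has the same intersection numbers with all these
translates as $D$ does. Subtracting it from $D$ leaves $\bdry D$ unchanged and
makes $D$, hence $\Delta D$, hence $Z$, orthogonal to $H$.

Consider the pairing $\lambda(u,v)=\sum_{a\in A}(u\cdot av)\,a$ between
$H_2(X)$ and $H_2(X,\bdry X)$. It is $\Q[A]$-linear in $u$ and conjugate linear
in $v$. By \eqref{null},
\[
0=\lambda(Z,Z)=\lambda(Z,\Delta D)=\bar\Delta\,\lambda(Z,D).
\]
As $\Q[A]$ is a domain, $\lambda(Z,D)=0$.

Now reduce modulo $\Delta$. Then $c$ becomes a cycle in $\bdry X$, and $Z$
becomes $-sc$. Up to sign, a cycle in $\bdry X$ pairs with $D$ in $X$ as it
pairs with $\bdry D$ in $\bdry X$. (This needs no transversality: the compactly
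supported cohomology class dual to $D$ restricts on $\bdry X$ to the one dual to
$\pm\bdry D$.) Therefore
\[
0=\lambda(Z,D)\equiv\pm s\bar s\sum_{a\in A}(c\cdot ax)\,a\pmod\Delta.
\]
If $a\notin\langle t\rangle$, then $aN$ is disjoint from $N$ and $c\cdot ax=0$.
So the sum is congruent to $f(t)$ by \eqref{Bl}.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

We build a $4$-manifold from two standard pieces. Given an infection
$R(\eta,J)$, form $C$ from $(M(R)\sqcup M(J))\times[0,1]$ by identifying a
tubular neighborhood of $\eta$ in $M(R)\times\{1\}$ with the surgery solid torus
in $M(J)\times\{1\}$, so that the longitude of $\eta$ goes to the meridian of
$J$. Then
\[
\bdry C=M(R)\sqcup M(J)\sqcup-M(R(\eta,J)).
\]
In $C$ the meridian of $J$ is freely homotopic to $\eta$, and the meridian of
$R(\eta,J)$ to that of $R$. Since $C$ has the homotopy type of $M(R)$ and $M(J)$
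joined along a circle, $\chi(C)=0$ and $H_1(M(R(\eta,J)))\to H_1(C)$ is an
isomorphism. We say that attaching $C$ \textbf{splits} a boundary component
$M(R(\eta,J))$ into $M(R)$ and $M(J)$. When $\eta$ is a meridian of $R$, this
splits $M(R\#J)$, and all three meridians are freely homotopic.

If $R$ is slice, we may \textbf{cap} a boundary component $M(R)$ with the
exterior $E$ of a slice disk. Again $\chi(E)=0$ and $H_1(M(R))\to H_1(E)$ is an
isomorphism. So neither splitting nor capping changes the Euler characteristic
or the first homology of a $4$-manifold.

Suppose, for a contradiction, that a finite sum $K=\#_i\,a_iK_i^n$ has an
$(n+1.5)$-solution $V$ and that some coefficient, say $a_1$, is nonzero. By
Proposition~\ref{sqfree}, $K_1=J_1\#\cdots\#J_m$ with each $J_b$ anisotropic.
Starting at the top of $M(K)\times[0,1]$, do the following.
\begin{enumerate}[label=(\roman*)]
\item Split $M(K)$ into $|a_i|$ copies of $M(K_i^n)$ for each $i$.
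\item For $j=n,\dots,1$, split each copy of $M(K_i^j)$ into $M(R_{i,j})$ and
$M(K_i^{j-1})$, and cap $M(R_{i,j})$.
\item Split each copy of $M(K_1)$ into $M(J_1),\dots,M(J_m)$.
\end{enumerate}
Since $M(-J)=-M(J)$, the pieces belonging to an index $i$ with $a_i<0$ are taken
with reversed orientation. Call the result $Y$, and let $W=V\cup_{M(K)}Y$. Then
$\chi(Y)=0$ and $\chi(W)=\chi(V)$. Both $H_1(Y)$ and $H_1(W)$ are isomorphic to
$\Q$, generated by the meridian of $K$. Counting copies with sign,
\[
\bdry W=\bigsqcup_{b}a_1M(J_b)\ \sqcup\ \bigsqcup_{i\ne1}a_iM(K_i).
\]
Thus Section~\ref{isotropy} applies to $W$, and we keep its notation.

Say that a loop in $W$ has \textbf{depth $k$} if it lies in $\pi^{(k)}$ but not
in $\pi^{(k+1)}$. Let $U\subset W$ be a zero surgery or a slice disk exterior
whose meridian has depth $k$. The meridian normally generates $\pi_1(U)$, so the
image of $\pi_1(U)$ in $\Gamma_k$ lies in the torsion-free Abelian normal
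subgroup $\pi^{(k)}/\pi^{(k+1)}$. This image is therefore infinite cyclic,
generated by the meridian. Hence:
\begin{enumerate}[label=$(*)$]
\item\label{lift} Each component of the preimage of $U$ in $W_k$ is the infinite
cyclic cover of $U$. Its stabilizer is the deck group of that cover, and lies in
$\pi^{(k)}/\pi^{(k+1)}$.
\end{enumerate}

We need three lemmas, which are proved in Subsection~\ref{lemmas}.

\begin{lemma}\label{depth}
The meridian of every component of $\bdry W$ has depth $n$.
\end{lemma}

So \ref{lift} describes all the components $N$ of $\bdry W_n$. Let
$B\subseteq H_1(W_n)$ be the subspace spanned by the images of $H_1(N)$ for
those $N$ which lie over a copy of some $M(K_i)$ with $i\ne1$.

\begin{lemma}\label{inject}
If a component $N$ of $\bdry W_n$ lies over a copy of $M(J_b)$, then the map
$A_0(J_b)=H_1(N)\to H_1(W_n)/B$ is injective.
\end{lemma}

\begin{lemma}[{cf.\ \cite[Proposition 3.5]{D12}}]\label{additive}
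For any knots $J$ and $J'$, $\rho^1(J\#J')=\rho^1(J)+\rho^1(J')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the kernel of $\pi^{(n+1)}=\pi_1(W_n)\to H_1(W_n)/B$. It is normal in
$\pi$ because $B$ is invariant under the deck group. The quotient
$\Theta=\pi/G$ is an extension of $\Gamma_n$ by a torsion-free Abelian group, so
it is PTFA of derived length at most $n+2$. Let $\psi:\pi\to\Theta$ be the
projection. By \ref{S3}, $\rho(M(K),\psi)=0$. By Lemma~\ref{rank},
$\rho(\bdry Y,\psi)=0$. Hence $\rho(\bdry W,\psi)=0$.

A loop in a component $M$ of $\bdry W$ is killed by $\psi$ exactly when it lifts
to a loop in $\bdry W_n$ whose homology class maps into $B$. If $M=M(K_i)$ with
$i\ne1$, then these loops form $\pi_1(M)^{(1)}$, by \ref{lift} and the
definition of $B$. If $M=M(J_b)$, then they form $\pi_1(M)^{(2)}$, by
Lemma~\ref{inject}. Using Lemma~\ref{additive} and hypothesis (2), we find that
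\[
0=\rho(\bdry W,\psi)=a_1\sum_b\rho^1(J_b)+\sum_{i\ne1}a_i\rho^0(K_i)
=a_1\rho^1(K_1).
\]
This contradicts hypothesis (4).
\end{proof}

\subsection{Proofs of Lemmas~\ref{depth}, \ref{inject} and
\ref{additive}}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{depth}]
We show by induction on $k\le n$ that the meridian of each copy of
$M(K_i^{n-k})$ has depth $k$. This suffices, since step (iii) does not change
the free homotopy class of a meridian. For $k=0$ the meridian is freely
homotopic to that of $K$, which is nonzero in $H_1(W)$.

Suppose that the claim holds for some $k<n$. A copy of $M(K_i^{n-k})$ was split
using $(R,\eta)=(R_{i,n-k},\eta_{i,n-k})$, and $M(R)$ was capped by a slice disk
exterior $E$. The meridian of $R$ has depth $k$. The meridian of $K_i^{n-k-1}$
is freely homotopic to $\eta$, so we must show that $\eta$ has depth $k+1$.

Choose one component $\widetilde E$ of the preimage of $E$ in $W_k$. By
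\ref{lift}, its stabilizer is an infinite cyclic group $\langle t\rangle$, and
$N=\bdry\widetilde E$ is the infinite cyclic cover of $M(R)$. Put
$X=W_k-\operatorname{int}\widetilde E$. Both $X$ and $\widetilde E$ are
$\langle t\rangle$-invariant and have $N$ as a boundary component. The first
contains $V_k$ and the second is disjoint from it.

The curve $\eta$ lifts to a loop in $N$, so $\eta\in\pi^{(k+1)}$. Suppose that
$\eta\in\pi^{(k+2)}$, that is, the lift is zero in $H_1(W_k)$. In the
Mayer-Vietoris sequence
\[
H_1(N)\to H_1(X)\oplus H_1(\widetilde E)\to H_1(W_k),
\]
the pair $(0,\eta)$ is then the image of some $\alpha\in H_1(N)=A_0(R)$. Thus
$\alpha$ dies in $X$ and $\eta-\alpha$ dies in $\widetilde E$. By
Proposition~\ref{key}, both are isotropic. Their sum is $\eta$, contrary to
double anisotropy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inject}]
Put $A=\pi^{(n)}/\pi^{(n+1)}$ and $\Delta=\Delta_{J_b}$, and let
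$\langle t\rangle\subseteq A$ be the stabilizer of $N$. Suppose that
$x\in H_1(N)$ maps into $B$. Then in $H_1(W_n)$ it is a finite sum of classes
$y_l$, each carried by a boundary component lying over some $M(K_{i_l})$ with
$i_l\ne1$. If $\langle t_l\rangle\subseteq A$ is the stabilizer of that
component, then $\Delta_{K_{i_l}}(t_l)\,y_l=0$. Since $A$ is Abelian,
\[
s=\prod_l\Delta_{K_{i_l}}(t_l)
\]
kills $x$ in $H_1(W_n)$. Write $Bl(x,x)=f/\Delta$. Proposition~\ref{key}, with
$X=W_n$, gives $s\bar sf(t)=\Delta(t)u$ for some $u\in\Q[A]$.

The elements $t$ and $t_l$ and the support of $u$ generate a free Abelian
subgroup of $A$. Map it to an infinite cyclic group $\langle z\rangle$ so that
$t\mapsto z^e$ with $e\ne0$. Each factor of $s\bar s$ becomes a polynomial
$\Delta_{K_i}(z^d)$ with $i\ne1$, and this is coprime to $\Delta(z^e)$. For
$d\ne0$ that follows from hypothesis (1), since $\Delta$ divides $\Delta_{K_1}$.
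For $d=0$ it holds because $\Delta_{K_i}(1)=\pm1$. Hence $\Delta(z^e)$ divides
$f(z^e)$ in $\Q[z^{\pm1}]$. Keeping only the terms whose exponents are multiples
of $e$, we see that $\Delta$ divides $f$. So $x$ is isotropic, and $x=0$ because
$J_b$ is anisotropic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{additive}]
Let $C$ be the cobordism which splits $M(J\#J')$. Up to homotopy it is the union
of $M(J)$ and $M(J')$ along a solid torus whose infinite cyclic cover is
contractible. So the infinite cyclic cover of $C$ has first homology
$A_0(J)\oplus A_0(J')$. The boundary component $M(J\#J')$ is the union of the
exteriors of $J$ and $J'$ along a torus. The first homology of the cover of this
torus is generated by the longitude, which vanishes in both Alexander modules.
By Mayer-Vietoris, $A_0(J\#J')$ maps isomorphically onto the same direct sum.

Thus each component $M$ of $\bdry C$ includes into $C$ injectively on first
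homology and on Alexander modules. It follows that
$\pi_1(M)\to\pi_1(C)/\pi_1(C)^{(2)}$ has kernel $\pi_1(M)^{(2)}$. Since
$\chi(C)=0$, Lemma~\ref{rank} gives $\rho^1(J)+\rho^1(J')-\rho^1(J\#J')=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cha}
J.~C. Cha, \emph{Amenable $L^2$-theoretic methods and knot concordance},
Int. Math. Res. Not. IMRN (2014), no.~17, 4768--4803.

\bibitem{CK}
J.~C. Cha and T. Kim, \emph{Iterated satellite operators on the knot concordance
group}, arXiv:2402.04629.

\bibitem{CHL09}
T.~D. Cochran, S. Harvey and C. Leidy, \emph{Knot concordance and higher-order
Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem{CHL11}
T.~D. Cochran, S. Harvey and C. Leidy, \emph{Primary decomposition and the
fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem{COT}
T.~D. Cochran, K.~E. Orr and P. Teichner, \emph{Knot concordance, Whitney towers
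and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem{COT2}
T.~D. Cochran, K.~E. Orr and P. Teichner, \emph{Structure in the classical knot
concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem{D12}
C.~W. Davis, \emph{Von Neumann rho invariants and torsion in the topological
knot concordance group}, Algebr. Geom. Topol. \textbf{12} (2012);
arXiv:1010.5020.

\bibitem{D14}
C.~W. Davis, \emph{Linear independence of knots arising from iterated infection
without the use of Tristram-Levine signature}, Int. Math. Res. Not. IMRN (2014);
arXiv:1108.4477. Numbering and wording cited here are those of the arXiv
version.

\bibitem{DPR}
C.~W. Davis, J. Park and A. Ray, \emph{Linear independence of cables in the knot
concordance group}, arXiv:1806.06225.

\bibitem{Leidy}
C. Leidy, \emph{Higher-order linking forms for knots}, Comment. Math. Helv.
\textbf{81} (2006), 755--781.

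\end{thebibliography}

\end{document}
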